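\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Optimality of random choice for Tverberg partitions with tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N(t,d,r)$ be the least number of points in $\rr^d$ that can always be split into $r$ parts whose convex hulls still meet after any $t$ points are deleted.

We show that, for fixed $r$ and large $t$, such a partition of $(1+o(1))N(t,d,r)$ points can be found without looking at them: it is enough to assign the points to the parts independently, with suitable probabilities. We prove this when $d=O(t)$, when $d$ is large enough in terms of $t$, and in every dimension when $r=2$. In particular, the iterated limit of $N(t,d,r)/d$, first in $d$ and then in $t$, is the threshold for a random partition to be a Tverberg partition.

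For $r=2$ and $d\ll t\ll d^2$ the second-order term is optimal as well, including its constant. We also treat colorful partitions.
\end{abstract}

MSC2020 Classification: 52A35, 05D40

Keywords: Tverberg's theorem, Tolerance, Probabilistic method, Sharp thresholds

\section{Introduction}

The probabilistic method gives some of the best known bounds for robust versions of Tverberg's theorem. It does so while ignoring the positions of the points, so one would expect a careful construction to do better. In this paper we show that, in the worst case and to first order, it cannot.

We start from the classical statement.

\begin{theorem}[Tverberg 1966 \cite{Tve66}]
Any $(r-1)(d+1)+1$ points in $\rr^d$ can be split into $r$ parts whose convex hulls have a common point.
\end{theorem}

A partition $A_1,\ldots,A_r$ with this property is a \emph{Tverberg partition}. It has \emph{tolerance} $t$ if $\bigcap_j\conv(A_j\setminus C)\neq\emptyset$ whenever $|C|\le t$.

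\begin{problem}
Determine the least integer $N(t,d,r)$ such that every set of $N(t,d,r)$ points in $\rr^d$ has a partition into $r$ parts with tolerance $t$.
\end{problem}

The question goes back to Larman \cite{Lar72}, who proved $N(1,d,2)\le 2d+3$. Sober\'on and Strausz \cite{SS12} extended this to $N(t,d,r)\le (t+1)(r-1)(d+1)+1$. For fixed $d$ and $r$ much more is known. Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado \cite{GRR17} found the leading term $rt$. Sober\'on \cite{Sob18} showed that a uniformly random partition gives
\[
N(t,d,r)=rt+\tilde O(r^2\sqrt{td}+r^3d),
\]
and his paper is our starting point. Lopez and Sober\'on \cite{LS26} then used discrepancy theory to prove $N(t,d,r)=rt+\Theta_{d,r}(t^{1/2-1/(2d)})$. Thus, in a fixed dimension, random partitions can be beaten in the second-order term. Random partitions of random points were studied by De Loera and Hogan \cite{DH20}.

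Once $d$ is comparable to $t$ or larger, these results do not determine the leading term. This is the range we are interested in. Given a probability vector $p=(p_1,\ldots,p_r)$, a \emph{$p$-random partition} places each point in part $j$ with probability $p_j$, independently of the others. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $r\ge2$ and $\eps>0$. There are $t_0=t_0(r,\eps)$ and $d_0=d_0(t,r,\eps)$ with the following property. Suppose that $t\ge t_0$, and that $d\le t/\eps$ or $d\ge d_0$. Then there is a probability vector $p$ such that, for every set of at least
\[
(1+\eps)\,N(t,d,r)
\]
points in $\rr^d$, a $p$-random partition has tolerance $t$ with probability at least $1-\eps$.

If $r=2$, this holds for all $t\ge t_0$ and all $d$, with $p=(1/2,1/2)$.
\end{theorem}

Some tolerance is necessary. Any $d+2$ points have a Radon partition, while a random partition of points in general position needs about $2d$ points to be one \cite{Cov65}. The theorem says that this advantage of looking at the points disappears when we ask for a large tolerance.

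In each of the two ranges we obtain a limit theorem. By \emph{the} tolerance of a partition we mean the largest $t$ for which it has tolerance $t$, or $-1$ if it is not a Tverberg partition. Let $\tau(N,d,r)$ be the largest tolerance that can be guaranteed for every set of $N$ points in $\rr^d$.

\begin{theorem}\label{thm-linear}
For each $r\ge2$ there is a convex non-increasing function $\beta:(0,\infty)\to[0,1/r]$ such that
\[
\tau(N,d,r)=N\beta\left(\frac{d+1}{N}\right)+o(N)
\]
as $N\to\infty$, uniformly in $d$. For all $N$ and $d$ there is a vector $p$ such that a $p$-random partition of any $N$ points in $\rr^d$ has expected tolerance at least $N\beta(\frac{d+1}{N})-1$.
\end{theorem}

Call a number $c>0$ \emph{sufficient} if there are vectors $p=p(d)$ such that a $p$-random partition of $\lceil cd\rceil$ points in $\rr^d$ is a Tverberg partition with probability tending to $1$ as $d\to\infty$, uniformly over all sets of points. Let $c_r$ be the infimum of the sufficient numbers. Tolerance plays no role in this definition.

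\begin{theorem}\label{thm-bounded}
For each $r\ge2$,
\[
\lim_{t\to\infty}\liminf_{d\to\infty}\frac{N(t,d,r)}{d}
=\lim_{t\to\infty}\limsup_{d\to\infty}\frac{N(t,d,r)}{d}=c_r .
\]
\end{theorem}

For two parts we can go one term further, in contrast with what happens in a fixed dimension.

\begin{theorem}\label{thm-second}
There is a constant $\gamma>0$ such that, if $t/d\to\infty$ and $t/d^2\to0$, then
\[
N(t,d,2)=2t+(\gamma+o(1))\sqrt{td}.
\]
In this range, for every fixed $\lambda>\gamma$, a uniformly random partition of at least $2t+\lambda\sqrt{td}$ points has tolerance $t$ with probability tending to $1$.
\end{theorem}

The proofs do not evaluate $\beta$, $c_r$ or $\gamma$. They are reductions from the worst case to the average case: from a configuration on which a random partition fails, we build a larger one, with almost the same number of points per dimension, on which \emph{every} partition fails. The basic construction is a block version of the Lawrence oriented matroids that Ram\'irez Alfons\'in \cite{Ram01} and Garc\'ia-Col\'in and Larman \cite{GL15} used for McMullen's problem.

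We describe it in Section \ref{sec-stack}. Theorem \ref{thm-linear} is proved in Section \ref{sec-linear} and Theorem \ref{thm-bounded} in Section \ref{sec-bounded}, each with the corresponding part of Theorem \ref{thm-main}. Section \ref{sec-radon} deals with $r=2$. In Section \ref{sec-colored} we turn to colorful partitions, where the uniform distribution is optimal for every $r$. Section \ref{sec-remarks} lists what remains open.

\section{Stacking configurations}\label{sec-stack}

Throughout, $r\ge2$ is fixed and $[n]=\{1,\ldots,n\}$. It is convenient to replace a family of points by its space of affine functions.

Let $I$ be a finite set. A \emph{coloring} is a map $\chi:I\to[r]$. A \emph{partial coloring} may also take the value $0$, which marks an index as absent. Given a linear subspace $V\subset\rr^I$, a \emph{certificate} is a tuple $(f_1,\ldots,f_r)\in V^r$ with $f_1+\cdots+f_r=0$. It \emph{satisfies} a present index $i$ if $f_{\chi(i)}(i)>0$. The \emph{cost} $\kappa(V,\chi)$ is the least number of present indices that a certificate leaves unsatisfied. We say that $V$ \emph{separates} $\chi$ if the cost is zero.

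Changing one color changes the cost by at most one, and enlarging $V$ cannot increase it. If $V$ contains the $i$-th unit vector, we can satisfy $i$ without affecting any other index. In particular, $\rr^I$ separates every coloring.

The next lemma is the dual form of Sarkaria's transformation \cite{Sar92}.

\begin{lemma}\label{lem-dual}
Let $(x_i)_{i\in I}$ be points in $\rr^d$, and let $V\subset\rr^I$ consist of the restrictions of affine functions. The partition given by a coloring $\chi$ has tolerance $t$ if and only if $\kappa(V,\chi)>t$.
\end{lemma}

\begin{proof}
Fix $C\subset I$. By Gordan's theorem, no certificate satisfies all of $I\setminus C$ if and only if there are $\lambda_i\ge0$, $i\notin C$, not all zero, such that $\sum_{i\notin C}\lambda_if_{\chi(i)}(x_i)=0$ for every certificate. This identity says that the $r$ vectors
\[
\sum_{i\notin C,\ \chi(i)=j}\lambda_i\,(x_i,1),\qquad j\in[r],
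\]
are equal. Such coefficients exist exactly when the convex hulls of the parts meet after $C$ is deleted.
\end{proof}

The space in the lemma has dimension at most $d+1$. Conversely, a space of dimension at most $d$ is contained in the space of affine functions of a family in $\rr^d$: use a spanning set as coordinates. A small perturbation of the points increases no cost, so we may take them distinct. Therefore, to prove $N(t,d,r)>N$ it is enough to find $V\subset\rr^N$ with $\dim V\le d$ for which every coloring has cost at most $t$.

In what follows $I$ is a disjoint union of \emph{blocks} $I_1,\ldots,I_n$, and $\chi_i$ is the restriction of $\chi$ to $I_i$.

\begin{lemma}\label{lem-stack}
For $i\in[n]$ and $h\in[H]$, let $V_{ih}\subset\rr^{I_i}$ be a space of dimension at most $m$. There is a space $V\subset\rr^I$ of dimension at most $Hm$ such that, for every partial coloring $\chi$ and all integers $0\le h_0\le h_1\le\cdots\le h_n\le H$,
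\[
\kappa(V,\chi)\le\sum_{i=1}^n\kappa\Big(\sum_{h_{i-1}<h\le h_i}V_{ih},\ \chi_i\Big).
\]
\end{lemma}

\begin{proof}
Choose linear maps $A_{ih}$ from $\rr^m$ onto $V_{ih}$. For a large number $M$, let $V$ be the image of the linear map $T:(\rr^m)^H\to\rr^I$ given by
\[
T(u_1,\ldots,u_H)\big|_{I_i}=\sum_{h=1}^HM^{ih}A_{ih}u_h .
\]
Fix $h_0,\ldots,h_n$. Put $J_i=\{h:h_{i-1}<h\le h_i\}$, $b_i=h_i+\frac12$ and $a_i=b_1+\cdots+b_{i-1}$. Suppose that for each block we are given a vector $v_i=\sum_{h\in J_i}A_{ih}y_h$. Set $u_h=M^{a_l-lh}y_h$ if $h\in J_l$, and $u_h=0$ if $h$ is in none of these intervals. Then
\[
M^{-a_i}\,T(u)\big|_{I_i}=v_i+\sum_{l\ne i}\sum_{h\in J_l}M^{a_l-a_i+(i-l)h}A_{ih}y_h .
\]
All the exponents on the right are negative. Indeed, let $h\in J_l$. If $l<i$, then $a_i-a_l\ge(i-l)b_l>(i-l)h$. If $l>i$, then $a_l-a_i\le(l-i)b_{l-1}<(l-i)h$. Hence the left side tends to $v_i$ as $M\to\infty$.

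Now take an optimal certificate for $\chi_i$ in $\sum_{h\in J_i}V_{ih}$, for each $i$. Apply the construction to the first $r-1$ components, and let the last component be minus their sum. We get a certificate in $V$ whose restriction to each block, after a positive rescaling, converges to the one we chose there. For large $M$ it satisfies every index that was satisfied before. There are finitely many choices of $\chi$ and $h_0,\ldots,h_n$, so one value of $M$ serves them all.
\end{proof}

The following consequence lets us choose among $K$ spaces \emph{after} seeing the coloring. When $n$ is much larger than $K$, the price in dimension is negligible.

\begin{corollary}\label{cor-select}
Let $V_1,\ldots,V_K\subset\rr^b$ have dimension at most $m$, and let $I$ consist of $n$ copies of $[b]$. There is a space $V\subset\rr^I$ of dimension at most $(n+K)m$ such that, for every partial coloring $\chi$,
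\[
\kappa(V,\chi)\le\min_{k\in[K]}\sum_{i=1}^n\kappa(V_k,\chi_i)\le\sum_{i=1}^n\frac1K\sum_{k=1}^K\kappa(V_k,\chi_i).
\]
\end{corollary}

\begin{proof}
Use Lemma \ref{lem-stack} with $H=n+K$, where $V_{ih}=V_{h-i}$ if $h-i\in[K]$ and $V_{ih}=\{0\}$ otherwise. For a given $k$, take $h_i=i+k$.
\end{proof}

\section{Tverberg partitions with linear tolerance}\label{sec-linear}

Write $\E_p\kappa(V)$ for the expected cost of a $p$-random coloring. For $\alpha>0$ define
\[
\beta_p(\alpha)=\inf\left\{\frac{\E_p\kappa(V)}{N}:N\ge1,\ V\subset\rr^N,\ \dim V\le\alpha N\right\},
\qquad\beta(\alpha)=\max_p\beta_p(\alpha).
\]
If $p$ and $q$ are at total variation distance $\delta$, coupling the colors gives
\begin{equation}\label{eq-lip}
|\E_p\kappa(V)-\E_q\kappa(V)|\le\delta N .
\end{equation}
Thus $\beta_p(\alpha)$ is continuous in $p$, and the maximum exists. The cost is additive under direct sums, so each $\beta_p$ is convex in $\alpha$. It follows that $\beta$ is convex and non-increasing. The space of constant functions has cost at most the size of the smallest color class, so $\beta\le1/r$.

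For small $\alpha$ we use the argument of \cite{Sob18}, with the Sauer--Shelah lemma doing the counting. The concentration inequalities used in this paper can all be found in \cite{BLM13}.

\begin{lemma}\label{lem-small}
If $p$ is uniform and $\alpha\le1$, then $\beta_p(\alpha)\ge\frac1r-\sqrt{\frac12r\alpha\ln(e/\alpha)}$.
\end{lemma}

\begin{proof}
Let $\dim V\le\alpha N$. There are at most $(e/\alpha)^{\alpha N}$ sets of the form $\{i:f(i)>0\}$ with $f\in V$, so only $Q=(e/\alpha)^{r\alpha N}$ certificates need to be considered. For a fixed certificate, every index $i$ has a color $j$ with $f_j(i)\le0$. The number of unsatisfied indices is therefore a sum of $N$ independent indicators with mean at least $N/r$. By Hoeffding's lemma, the expected minimum of $Q$ such sums is at least $N/r-\sqrt{(N\ln Q)/2}$.
\end{proof}

We now pass from random colorings to all colorings. Corollary \ref{cor-select} is used twice: first to adapt to the frequencies of the colors, and then to shuffle them.

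\begin{lemma}\label{lem-all}
Let $\alpha>0$ and $0<\eps<1/4$. For every large $N$ there is a space $V\subset\rr^N$ with $\dim V\le(1-\eps)\alpha N$ such that every coloring has cost at most $(\beta(\alpha)+7\eps)N$.
\end{lemma}

\begin{proof}
Choose probability vectors $p^1,\ldots,p^K$ so that every probability vector is within total variation distance $\eps$ of one of them. For each $k$ there is a space $V_k\subset\rr^{b_k}$ with $\dim V_k\le\alpha b_k$ and $\E_{p^k}\kappa(V_k)\le(\beta(\alpha)+\eps)b_k$. Replacing each space by a direct sum of copies of itself, we may assume that all the $b_k$ are equal to one number $b$.

Fix $n\ge\max\{K,b\}/\eps$ and put $B=nb$. Applied to $V_1,\ldots,V_K$, Corollary \ref{cor-select} gives a space $W\subset\rr^B$ with $\dim W\le(1+\eps)\alpha B$.

Let $\chi$ be any coloring of $[B]$. Let $q$ be its vector of color frequencies, and choose $p^k$ within $\eps$ of $q$. If $\pi$ is a uniformly random permutation of $[B]$, the colors of $\chi\circ\pi$ on one block are $b$ samples without replacement from the colors of $\chi$. Their law is within total variation distance $b^2/B\le\eps$ of that of a $q$-random coloring. By \eqref{eq-lip}, the expected cost of this block for $V_k$ is at most $(\beta(\alpha)+3\eps)b$. Adding over the blocks,
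\[
\E_\pi\,\kappa(W,\chi\circ\pi)\le(\beta(\alpha)+3\eps)B .
\]
In other words, every coloring of $[B]$ has average cost at most $(\beta(\alpha)+3\eps)B$ over the $B!$ spaces $W_\pi=\{w\circ\pi^{-1}:w\in W\}$.

Apply Corollary \ref{cor-select} to these $B!$ spaces with $n'=\lfloor(1-3\eps)N/B\rfloor$ blocks, and extend the functions by zero to the remaining $N-n'B\le3\eps N+B$ indices. The number $B$ does not depend on $N$. So, for large $N$, the dimension is at most
\[
(n'+B!)(1+\eps)\alpha B\le(1-\eps)\alpha N,
\]
and every coloring has cost at most $(\beta(\alpha)+3\eps)N+3\eps N+B\le(\beta(\alpha)+7\eps)N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-linear}]
Put $\alpha=(d+1)/N$ and choose $p$ with $\beta_p(\alpha)=\beta(\alpha)$. By Lemma \ref{lem-dual} and the definition of $\beta_p$, a $p$-random partition of any $N$ points in $\rr^d$ has expected tolerance at least $N\beta(\alpha)-1$. In particular, $\tau(N,d,r)\ge N\beta(\alpha)-1$.

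For the upper bound fix a small $\eps>0$, and put $\alpha_k=(1-\eps)^k$. By Lemma \ref{lem-small} there is an $L$ with $\beta(\alpha_L)\ge1/r-\eps$. If $\alpha\le\alpha_L$, deleting the smallest part shows that $\tau\le N/r\le(\beta(\alpha)+\eps)N$. If $\alpha>1$, affinely independent points give $\tau=-1$.

Otherwise $\alpha_{k+1}<\alpha\le\alpha_k$ for some $0\le k<L$. Lemma \ref{lem-all}, applied to $\alpha_k$, gives a space of dimension at most $\alpha_{k+1}N<d+1$ in which every coloring has cost at most $(\beta(\alpha_k)+7\eps)N\le(\beta(\alpha)+7\eps)N$. Only $L$ values of $k$ occur, so the required size of $N$ does not depend on $d$.
\end{proof}

One consequence is that $N(\lfloor\theta d\rfloor,d,r)/d$ converges for every $\theta>0$. Its limit is the unique solution $x$ of $x\beta(1/x)=\theta$.

\begin{proof}[Proof of Theorem \ref{thm-main} for $d\le t/\eps$]
Let $N=N(t,d,r)$. We have $N\ge rt$, and Lemma \ref{lem-small} gives $N=O_{r,\eps}(t)$. By Theorem \ref{thm-linear},
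\[
t\le\tau(N,d,r)\le N\beta\left(\frac{d+1}{N}\right)+o(t).
\]
Adding points to a partition cannot lower its tolerance, so it suffices to consider sets of $N'=\lceil(1+\eps)N\rceil$ points. Since $\beta$ is non-increasing, a suitable $p$ gives expected tolerance at least
\[
N'\beta\left(\frac{d+1}{N'}\right)-1\ge(1+\eps)t-o(t)
\]
for every such set. Each point changes the tolerance by at most one. By the bounded differences inequality, the tolerance is below $t$ with probability $e^{-\Omega(t)}$.
\end{proof}

\section{Tverberg partitions with bounded tolerance}\label{sec-bounded}

We first check that $c_r$ is positive and finite. No attempt is made to optimize these estimates.

\begin{lemma}\label{lem-cr}
We have $(r-1)\ln r\le c_r\le r(r-1)$, and $c_2=2$.
\end{lemma}

\begin{proof}
Karpovsky and Milman \cite{KM78} proved that a subset of $[r]^N$ with more than $\sum_{i\le D}\binom Ni(r-1)^{N-i}$ elements takes all $r^{D+1}$ patterns on some $D+1$ coordinates. For $D=(r-1)(d+1)$, Tverberg's theorem shows that the non-Tverberg colorings cannot do so. Hence a uniformly random partition of $N$ points satisfies
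\begin{equation}\label{eq-binomial}
\pr(\text{not Tverberg})\le\pr\big(\mathrm{Bin}(N,1/r)\le(r-1)(d+1)\big),
\end{equation}
which gives the upper bound.

For the lower bound take the points $(M^i,M^{2i},\ldots,M^{di})$, $i\in[N]$, with $M$ large. Suppose that $[N]$ splits into at most $d$ intervals, each missing a color. Choose numbers $a_h$ so that $a_h-a_{h+1}$ is the half-integer between intervals $h$ and $h+1$. Let $\sigma_{hj}=1-r$ for one color $j$ missing from interval $h$, and $\sigma_{hj}=1$ for the other colors. Then $f_j(i)=\sum_h\sigma_{hj}M^{a_h+ih}$ is a certificate. It satisfies every index, since the $h$-th term dominates on the $h$-th interval.

Choose the intervals greedily. The length of each is the waiting time for the $r-1$ colors different from its first one. Whatever $p$ is, this stochastically dominates the time needed to collect $r-1$ equally likely coupons, whose mean is at least $(r-1)\ln r$. The law of large numbers gives the lower bound. If $r=2$, the number of intervals is $2p_1p_2N+o(N)\le N/2+o(N)$ with high probability, so $c_2\ge2$.
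\end{proof}

The upper bound in Theorem \ref{thm-bounded} follows from the sampling trick of Clarkson and Shor \cite{CS89}.

\begin{lemma}\label{lem-upper}
Let $c>c_r$. There are vectors $p=p(d)$ such that, for each fixed $t$, a $p$-random partition of any $\lceil cd\rceil$ points in $\rr^d$ has tolerance $t$ with probability tending to $1$, uniformly over all sets of points.
\end{lemma}

\begin{proof}
Take a sufficient number $c'<c$ and the corresponding vectors $p(d)$. Let $Y$ be a uniformly random subset of $\lceil c'd\rceil$ of the points. If deleting a set $C$ of at most $t$ points destroys the partition, then $Y$ avoids $C$ with probability at least $(1-c'/c)^t-o(1)$. In that case the induced partition of $Y$ is not a Tverberg partition. The latter event has probability $o(1)$, so the probability that $C$ exists is also $o(1)$.
\end{proof}

The lower bound is harder. Below $c_r$ we only know that random partitions fail with probability bounded away from zero, and the construction in Lemma \ref{lem-all} deletes a positive fraction of the points. We deal with these two obstacles in turn.

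For the first we use Friedgut's junta theorem \cite{Fri98}, in its form for product spaces \cite[Section 10.3]{ODo14}. Let $\Omega$ be a finite probability space whose outcomes all have probability at least $\lambda>0$. Let $g:\Omega^n\to\{0,1\}$ have total influence $\sum_i\E[\operatorname{Var}_{\omega_i}g]\le A$. The theorem states that, for each $\delta>0$, there is a $\{0,1\}$-valued function $\tilde g$ of at most $C(\lambda,A,\delta)$ coordinates with $\pr(g\ne\tilde g)\le\delta$.

A \emph{$(p,\theta)$-random} partial coloring is obtained from a $p$-random coloring by making each index absent with probability $\theta$, independently.

\begin{lemma}\label{lem-boost}
Let $p$ have positive entries and let $\eps,\eta_0,\eta\in(0,1/2)$. There is a constant $C$, independent of $n$, with the following property. If $V\subset\rr^n$ separates a $p$-random coloring with probability at least $\eta_0$, then some space of dimension at most $\dim V+C$ separates a $(p,\eps)$-random partial coloring with probability at least $1-\eta$.
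\end{lemma}

\begin{proof}
Let $g(\omega)$ be the indicator that $V$ separates $\omega$. Making an index absent cannot decrease $g$. Thus its mean $F(\theta)$ on a $(p,\theta)$-random $\omega$ is non-decreasing, and $F(0)\ge\eta_0$. Writing $\omega^{i\to j}$ for $\omega$ with its $i$-th entry set to $j$, we have
\[
F'(\theta)=\sum_iD_i,\qquad D_i=\sum_{j=1}^rp_j\,\E\big[g(\omega^{i\to0})-g(\omega^{i\to j})\big].
\]
Choose $\theta\in[\eps/2,\eps]$ with $F'(\theta)\le2/\eps$. Since
\[
\E[\operatorname{Var}_{\omega_i}g]\le\E\big[(g(\omega^{i\to0})-g(\omega))^2\big]=(1-\theta)D_i,
\]
the total influence is at most $2/\eps$. The junta theorem with $\delta=\eta\eta_0/2$ gives a function $\tilde g$ of a set $S$ of at most $C$ coordinates. We have $\pr(\tilde g=1)\ge\eta_0/2$, so $\pr(g=0\mid\tilde g=1)\le\eta$. Hence there is an assignment $y$ on $S$ with $\pr(g=0\mid\omega|_S=y)\le\eta$.

By independence, with probability at least $1-\eta$ some certificate in $V$ satisfies all the present indices outside $S$. Add to $V$ the unit vectors indexed by $S$, and raise $\theta$ to $\eps$.
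\end{proof}

Next we move the randomness from the coloring to the space.

\begin{lemma}\label{lem-block}
Let $0<c<c_r$ and $\eps,\eta\in(0,1/4)$. There are integers $B,m\ge1$ with $(1-4\eps)cm\le B\le cm$, and a random space $U\subset\rr^B$ of dimension at most $m$, such that each fixed coloring of $[B]$ is separated by $U$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Since $c$ is not sufficient, there are $\eta_0\in(0,1/2)$ and infinitely many $d$ with the following property. For every $p$, some space of dimension at most $d+1$ in $\rr^n$, where $n=\lceil cd\rceil$, separates a $p$-random coloring with probability at least $\eta_0$.

By compactness there is a finite set $\mathcal P$ of probability vectors with positive entries such that every probability vector $q$ satisfies $(1-\eps)q\le p$, entrywise, for some $p\in\mathcal P$. Put $K=|\mathcal P|$ and $\ell=\lceil K/\eps\rceil$. Take a large $d$ as above. For each $p\in\mathcal P$, apply Lemma \ref{lem-boost} with $\eta/(2\ell)$ in place of $\eta$. Then apply Corollary \ref{cor-select} to the resulting $K$ spaces, with $\ell$ blocks. We obtain $W\subset\rr^{\ell n}$ of dimension at most
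\[
m=(\ell+K)(d+1+C),
\]
where the integer $C$ does not depend on $d$. For each $p\in\mathcal P$, the space $W$ separates a $(p,\eps)$-random partial coloring with probability at least $1-\eta/2$.

Let $B=\lfloor(1-3\eps)\ell n\rfloor$. For large $d$ we have $(1-4\eps)cm\le B\le cm$. Let $\phi:[B]\to[\ell n]$ be a uniformly random injection, and put $U=\{w\circ\phi:w\in W\}$.

Fix a coloring $\chi$ of $[B]$ with frequencies $q$, and choose $p\in\mathcal P$ with $(1-\eps)q\le p$. Color $j$ appears $q_jB\le(1-2\eps)p_j\ell n$ times in $\chi$. In a $(p,\eps)$-random partial coloring $\omega$ of $[\ell n]$ it appears $(1-\eps)p_j\ell n$ times on average. So, if $d$ is large, with probability at least $1-\eta/2$ every color appears at least as often in $\omega$ as in $\chi$.

Condition on this event, and choose $\phi$ uniformly among the injections with $\omega\circ\phi=\chi$. The conditional law of $\omega$ is invariant under permutations of $[\ell n]$, so $\phi$ is a uniformly random injection. With conditional probability at least $1-\eta$ the space $W$ separates $\omega$, and then $U$ separates $\chi$.
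\end{proof}

For the second obstacle, we pay for a failed block with extra dimensions instead of deleting it. The spaces used on later blocks then depend on the earlier failures, and a coloring can be tailored to defeat any single sequence of choices. We therefore follow $K$ sequences at once. A bounded number of deletions keeps them apart, as in an exclusion process, and there are too few colorings to defeat them all.

\begin{lemma}\label{lem-paths}
Let $U\subset\rr^B$ be a random space of dimension at most $m$ that separates each fixed coloring with probability at least $1-\eta$. Put $s=\lceil B/m\rceil$, and let $K>(B\ln r)/\eta$ be an integer. For every $n$ there is a space $V\subset\rr^{nB}$ with
\[
\dim V\le m\big(K+(1+3s\eta)n\big)
\]
in which every coloring has cost at most $KB$.
\end{lemma}

\begin{proof}
Split the indices into $n$ blocks of size $B$. For $i\in[n]$ and $h\ge1$, let $U_{ih}$ be independent copies of $U$ on the $i$-th block.

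Fix a coloring $\chi$. We define integers $w_k(i)$ for $0\le k<K$ and $0\le i\le n$, starting with $w_k(0)=K-1-k$. If $U_{i,w_k(i-1)+1}$ separates $\chi_i$, put $a_k(i)=1$. Otherwise put $a_k(i)=s$ and call $(k,i)$ a \emph{failure}. Set
\begin{align*}
w_0(i)&=w_0(i-1)+a_0(i),\\
w_k(i)&=\min\{w_k(i-1)+a_k(i),\ w_{k-1}(i-1)\}\qquad(k\ge1).
\end{align*}

We claim that $w_0(i)>w_1(i)>\cdots>w_{K-1}(i)$ for all $i$. If this holds for $i-1$, then $w_k(i)>w_k(i-1)$ for every $k$. Therefore $w_k(i)\le w_{k-1}(i-1)<w_{k-1}(i)$, which proves the claim.

The numbers $w_k(i-1)$ depend only on the spaces of earlier blocks, and they are distinct. Conditionally on those blocks, the $K$ possible failures at step $i$ are thus independent, each with probability at most $\eta$. The total number $\Phi$ of failures satisfies $\E e^{\Phi}\le(1+(e-1)\eta)^{Kn}\le e^{2\eta Kn}$. Hence
\[
\pr(\Phi>3\eta Kn)\le e^{-\eta Kn}<r^{-nB}.
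\]
There are $r^{nB}$ colorings, so we can fix the spaces $U_{ih}$ in such a way that $\Phi\le3\eta Kn$ for all of them. Then, for every coloring,
\[
w_{K-1}(n)\le\frac1K\sum_kw_k(n)\le\frac{K^2+Kn+s\Phi}{K}\le K+(1+3s\eta)n .
\]
Let $H$ be the integer part of the right side.

Write each $U_{ih}$ as the image of a linear map from $\rr^m$, and perturb these maps slightly and generically. Call the new images $V_{ih}$. Each $V_{ih}$ still separates every coloring that $U_{ih}$ does. Since $sm\ge B$, any $s$ consecutive spaces $V_{i,h+1},\ldots,V_{i,h+s}$ span $\rr^B$. Consequently, whether or not $(k,i)$ is a failure, $\chi_i$ is separated by the sum of the $V_{ih}$ with $w_k(i-1)<h\le w_k(i-1)+a_k(i)$.

By induction on $i$, there are integers $0\le h_0\le\cdots\le h_i=w_k(i)$ such that $\sum_{h_{l-1}<h\le h_l}V_{lh}$ separates $\chi_l$ for all but at most $k$ values of $l\le i$. Indeed, if $w_k(i)=w_k(i-1)+a_k(i)$, extend the sequence for $(k,i-1)$. Otherwise $w_k(i)=w_{k-1}(i-1)$, and we extend the sequence for $(k-1,i-1)$ by $h_i=h_{i-1}$, giving up block $i$.

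Apply Lemma \ref{lem-stack} to the spaces $V_{ih}$ with $h\le H$. For each coloring, the sequence for $(K-1,n)$ shows that the cost is at most $(K-1)B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounded}]
By Lemma \ref{lem-upper}, $\limsup_dN(t,d,r)/d\le c_r$ for every $t$.

Let $0<c<c_r$ and $0<\eps<1/4$, and put $\eta=\eps/(3\lceil c\rceil)$. Take $B,m,U$ from Lemma \ref{lem-block} and $s,K$ from Lemma \ref{lem-paths}. Since $s\le\lceil c\rceil$, we have $3s\eta\le\eps$. For large $d$, Lemma \ref{lem-paths} with $n=\lfloor(d/m-K)/(1+\eps)\rfloor$ gives a space of dimension at most $d$. Thus $N(t,d,r)>nB$ for every $t\ge KB$, and for these $t$
\[
\liminf_{d\to\infty}\frac{N(t,d,r)}d\ge\frac{B}{(1+\eps)m}\ge\frac{1-4\eps}{1+\eps}\,c .
\]
Let $\eps\to0$ and $c\to c_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for $d\ge d_0$]
Choose $c<c_r$ with $(1+\eps)c>c_r$. By Theorem \ref{thm-bounded} there is a $t_0$ such that $N(t,d,r)\ge cd$ for all $t\ge t_0$ and all large $d$. Now apply Lemma \ref{lem-upper} to $(1+\eps)c$.
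\end{proof}

\section{Radon partitions with tolerance}\label{sec-radon}

For $r=2$ we write colorings as sign vectors $x\in\{-1,1\}^I$. A certificate is a single function $f\in V$, and it satisfies $i$ if $x_if(i)>0$. This case has an additional symmetry: for a sign vector $\sigma$, acting by coordinatewise multiplication, $\kappa(\sigma V,x)=\kappa(V,\sigma x)$.

\begin{proof}[Proof of Theorem \ref{thm-main} for $r=2$]
Let $p=(1/2,1/2)$. For any $W\subset\rr^B$, the average cost of a fixed coloring over the $2^B$ spaces $\sigma W$ equals $\E_p\kappa(W)$. Choose $W$ close to the infimum that defines $\beta_p(\alpha)$, and use the spaces $\sigma W$ in place of the $W_\pi$ in the last step of Lemma \ref{lem-all}. This proves that lemma with $\beta_p$ in place of $\beta$. Hence all of Section \ref{sec-linear} holds with this $p$, which settles the range $d\le t/\delta$ for any fixed $\delta>0$.

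Choose $c<2$ with $(1+\eps)c>2$. Since $c_2=2$, we have $N(t,d,2)\ge cd$ whenever $t$ and $d$ are both large. Put $N=\lceil(1+\eps)cd\rceil$. By \eqref{eq-binomial}, a uniformly random partition of $N$ points fails to have tolerance $t$ with probability at most
\[
\binom Nt\,\pr\big(\mathrm{Bin}(N-t,1/2)\le d+1\big).
\]
If $\delta$ is small in terms of $\eps$ and $c$, this is $e^{-\Omega(d)}$ for all $t\le\delta d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-second}]
For a space $V\subset\rr^N$ containing the constants, let $\Sigma(V)$ be the set of sign vectors of its nowhere zero functions, and put $R_V(x)=\max_{y\in\Sigma(V)}\langle x,y\rangle$. Adding a small constant to a certificate loses no satisfied index, so
\[
\kappa(V,x)=\tfrac12\big(N-R_V(x)\big).
\]
Let $g$ be a standard Gaussian vector, and define
\[
\Gamma=\sup_{N,V}\frac{\E R_V(g)}{\sqrt{N\dim V}} .
\]
This number is positive. It is finite by Dudley's entropy bound, because $\Sigma(V)$ has VC-dimension at most $\dim V$ \cite[Chapter 8]{Ver18}. We show that, if $N/d\to\infty$ and $N/d^2\to0$, then
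\begin{equation}\label{eq-second}
\tau(N,d,2)=\frac N2-\left(\frac\Gamma2+o(1)\right)\sqrt{Nd},
\end{equation}
and that a uniformly random partition reaches this tolerance with probability tending to $1$. Substituting $N=2t+\lambda\sqrt{td}+O(1)$ then proves the theorem with $\gamma=\sqrt2\,\Gamma$.

Let $V$ be the space of affine functions of $N$ points in $\rr^d$, and put $\Lambda=\ln|\Sigma(V)|=O(d\ln(N/d))$. We compare random signs with Gaussians by Lindeberg's method, as in \cite{Cha05}. For $a>0$, the function $a^{-1}\ln\sum_{y\in\Sigma(V)}e^{a\langle x,y\rangle}$ is within $\Lambda/a$ of $R_V(x)$, and its third derivative in each coordinate is $O(a^2)$. Replace the coordinates one at a time, and take $a=(\Lambda/N)^{1/3}$. For uniform $x$ this gives
\[
\E R_V(x)\le\E R_V(g)+O(N^{1/3}\Lambda^{2/3})\le(\Gamma+o(1))\sqrt{Nd}.
\]
By the bounded differences inequality the fluctuations of $R_V(x)$ are $O(\sqrt N)$, which is negligible because $d\to\infty$. This proves the claim about random partitions and the lower bound in \eqref{eq-second}.

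For the upper bound fix a small $\eps>0$ and a space $V_0\subset\rr^b$ of dimension $m$ with $\E R_{V_0}(g)\ge(\Gamma-\eps)\sqrt{bm}$. Put $n=\lfloor(1-\eps)d/m\rfloor$, $k=\lfloor N/(nb)\rfloor$ and $B=kb$. Let $W\subset\rr^B$ be obtained from $V_0$ by repeating each coordinate $k$ times. Since $k\to\infty$, the central limit theorem eventually gives $\E R_W(x)\ge(\Gamma-2\eps)\sqrt{Bm}$ for uniform $x$.

Choose $K=\lceil2B/\eps^2\rceil$ independent uniform sign vectors $\sigma_1,\ldots,\sigma_K$. For a fixed $x$, the bounded differences inequality shows that
\[
\frac1K\sum_{l=1}^KR_W(\sigma_lx)\ge(\Gamma-3\eps)\sqrt{Bm}
\]
except with probability at most $e^{-K\eps^2m/2}<2^{-B}$. So we can fix the $\sigma_l$ in such a way that this holds for every $x$.

Apply Corollary \ref{cor-select} to the spaces $\sigma_lW$ with $n$ blocks, and extend by zero to the remaining $N-nB=O(d)$ indices. As $K=O(N/d)=o(d)$, the dimension is eventually at most $(n+K)m\le d$. Every coloring has cost at most
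\[
\frac n2\Big(B-(\Gamma-3\eps)\sqrt{Bm}\Big)+O(d)
\le\frac N2-\left(\frac{(\Gamma-3\eps)\sqrt{1-\eps}}2-o(1)\right)\sqrt{Nd}.
\]
Letting $\eps\to0$ gives \eqref{eq-second}.
\end{proof}

\section{Colorful partitions with tolerance}\label{sec-colored}

Now the points come in classes of $r$ points each. A partition into $r$ parts is \emph{colorful} if every part receives one point of every class. It has tolerance $t$ if the convex hulls of the parts meet after any $t$ classes are deleted. Let $M(t,d,r)$ be the least number of classes in $\rr^d$ that guarantees such a partition. Random colorful partitions were used to bound this number in \cite{Sob18,SS22}. Here no bias is needed.

\begin{theorem}\label{thm-colored}
Let $r\ge2$ and $\eps>0$. Suppose that $t$ is large in terms of $r$ and $\eps$, and that either $\eps t\le d\le t/\eps$ or $d$ is large in terms of $t$, $r$ and $\eps$. Then a uniformly random colorful partition of any family of at least $(1+\eps)M(t,d,r)$ classes in $\rr^d$ has tolerance $t$ with probability at least $1-\eps$.
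\end{theorem}

\begin{proof}
For $N$ classes we use spaces $V\subset\rr^{[N]\times[r]}$, and a colorful partition is an element of $S_r^N$. Its cost is the least number of classes in which a certificate leaves some point unsatisfied. Lemmas \ref{lem-dual} and \ref{lem-stack} and Corollary \ref{cor-select} keep their proofs, with blocks made of whole classes.

We use two observations. First, the group $S_r^N$ acts on spaces by permuting the points within each class. For a fixed colorful partition and a uniformly random $\pi\in S_r^N$, the cost for $\pi V$ is distributed as the cost of a uniformly random colorful partition for $V$. Second, in a uniformly random colorful partition, the first points of the classes get independent uniform colors. So Lemma \ref{lem-small} and inequality \eqref{eq-binomial} remain valid, with $N$ counting classes.

Suppose that $\eps t\le d\le t/\eps$. Define $\beta$ using uniformly random colorful partitions. Choose $W$ close to the infimum that defines $\beta(\alpha)$. By the first observation, the last step of Lemma \ref{lem-all}, applied to the spaces $\pi W$, proves that lemma in this setting. By the second, $t\le M(t,d,r)=O(t)$. Thus $(d+1)/M(t,d,r)$ stays in a compact subinterval of $(0,\infty)$, which is covered by finitely many intervals $(\alpha_{k+1},\alpha_k]$ with $k\in\mathbb Z$. The two proofs at the end of Section \ref{sec-linear} now apply unchanged.

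For large $d$, define a threshold $c_r'$ in the same way as $c_r$, using uniformly random colorful partitions of $\lceil cd\rceil$ classes. Affinely independent points and \eqref{eq-binomial} give $1/r\le c_r'\le r(r-1)$. Lemma \ref{lem-upper} holds, sampling classes instead of points. Lemma \ref{lem-boost} holds with $\Omega=S_r\cup\{0\}$, adding $r$ unit vectors for each class in $S$.

In Lemma \ref{lem-block}, let $W$ be the space given by Lemma \ref{lem-boost} with $\eta/2$, on $n=\lceil cd\rceil$ classes, and put $B=\lfloor(1-3\eps)n\rfloor$. With probability at least $1-\eta/2$, at least $B$ classes are present. So the same coupling works for the space $U$ obtained from a random injection of the $B$ classes, together with independent uniform permutations within them. Finally, Lemma \ref{lem-paths} holds with $s=\lceil rB/m\rceil$ and $K>B\ln(r!)/\eta$. Taking $\eta=\eps/(3\lceil rc\rceil)$, we conclude as in Section \ref{sec-bounded}.
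\end{proof}

\section{Remarks}\label{sec-remarks}

For $r\ge3$, Theorem \ref{thm-main} leaves out the dimensions between $t/\eps$ and $d_0$. Theorem \ref{thm-bounded} supplies the lower bound $(c_r-o(1))d$ there, so a positive answer to the following question would close the gap.

\begin{problem}
Is $\beta(\alpha)>0$ for every $\alpha<1/c_r$?
\end{problem}

We were able to remove the bias for two parts and for colorful partitions, because in both cases a symmetry of the problem acts transitively on the partitions. We know of no substitute in general.

\begin{problem}
Can $p$ be taken uniform in Theorem \ref{thm-main} when $r\ge3$?
\end{problem}

Our results reduce the asymptotics of $N(t,d,r)$ to questions about independent random colorings, but they do not answer those questions. It would be interesting to find $\gamma$, or $c_r$ for a single $r\ge3$. The tolerance produced by Lemma \ref{lem-paths} is a very large constant, so the method also says nothing on whether Larman's bound $N(1,d,2)\le2d+3$ is sharp.

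Finally, the results have an algorithmic reading. A $p$-random partition takes one random choice per point and reads no coordinates. By Theorem \ref{thm-linear}, no algorithm, whatever its running time, can guarantee for all sets of $N$ points in $\rr^d$ a tolerance that exceeds the guarantee of the best $p$ by more than $o(N)$.

\begin{thebibliography}{BLM13}

\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem[Cha05]{Cha05} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213 (2005).

\bibitem[CS89]{CS89} K. L. Clarkson and P. W. Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.

\bibitem[Cov65]{Cov65} T. M. Cover, \emph{Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition}, IEEE Trans. Electron. Comput. \textbf{14} (1965), 326--334.

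\bibitem[DH20]{DH20} J. A. De Loera and T. A. Hogan, \emph{Stochastic Tverberg theorems and their applications in multi-class logistic regression, data separability, and centerpoints of data}, arXiv:1907.09698.

\bibitem[Fri98]{Fri98} E. Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica \textbf{18} (1998), 27--35.

\bibitem[GL15]{GL15} N. Garc\'ia-Col\'in and D. G. Larman, \emph{Projective equivalences of $k$-neighbourly polytopes}, Graphs Combin. \textbf{31} (2015), 1403--1422.

\bibitem[GRR17]{GRR17} N. Garc\'ia-Col\'in, M. Raggi and E. Rold\'an-Pensado, \emph{A note on the tolerant Tverberg theorem}, Discrete Comput. Geom. \textbf{58} (2017), 746--754.

\bibitem[KM78]{KM78} M. G. Karpovsky and V. D. Milman, \emph{Coordinate density of sets of vectors}, Discrete Math. \textbf{24} (1978), 177--184.

\bibitem[Lar72]{Lar72} D. G. Larman, \emph{On sets projectively equivalent to the vertices of a convex polytope}, Bull. London Math. Soc. \textbf{4} (1972), 6--12.

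\bibitem[LS26]{LS26} A. Lopez and P. Sober\'on, \emph{Discrepancy theory, Tverberg's theorem, and regression depth}, arXiv:2609.24775 (2026).

\bibitem[O'D14]{ODo14} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem[Ram01]{Ram01} J. L. Ram\'irez Alfons\'in, \emph{Lawrence oriented matroids and a problem of McMullen on projective equivalences of polytopes}, European J. Combin. \textbf{22} (2001), 723--731.

\bibitem[Sar92]{Sar92} K. S. Sarkaria, \emph{Tverberg's theorem via number fields}, Israel J. Math. \textbf{79} (1992), 317--320.

\bibitem[SS22]{SS22} S. Sarkar and P. Sober\'on, \emph{Tolerance for colorful Tverberg partitions}, European J. Combin. \textbf{103} (2022); arXiv:2005.13495.

\bibitem[Sob18]{Sob18} P. Sober\'on, \emph{Robust Tverberg and colourful Carath\'eodory results via random choice}, Combin. Probab. Comput. \textbf{27} (2018), 427--440.

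\bibitem[SS12]{SS12} P. Sober\'on and R. Strausz, \emph{A generalisation of Tverberg's theorem}, Discrete Comput. Geom. \textbf{47} (2012), 455--460.

\bibitem[Tve66]{Tve66} H. Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

\bibitem[Ver18]{Ver18} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
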